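\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\PV}{p.v.}

\begin{document}

\title[Global non-decaying solutions of SQG]
{A short proof of global existence for non-decaying solutions of dissipative SQG}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35Q86, 35Q35, 35A01, 35B50}
\keywords{Surface quasi-geostrophic equation, bounded data, mild solutions, maximum principle}

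\begin{abstract}
We give a short, self-contained proof of the two global existence theorems of Ambrose, Aschoff, Cozzi, and Kelliher for the surface quasi-geostrophic equation with dissipation of order $2\alpha\in(1,2]$ and data that need not decay. We derive the maximum principle directly from the Duhamel formula, for solutions that are merely bounded. Global mild solutions are thus obtained with no regularity theory and no approximation of the data. For $C^k_b$ data, $k\ge2$, we then show that the solution is classical by comparing it with its translates. The constitutive law persists whenever it holds initially, with no assumption on the uniformity of the principal value.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix $\nu>0$ and $\alpha\in(\frac12,1]$, and let $\Lambda=(-\Delta)^{1/2}$. We study the subcritical surface quasi-geostrophic system
\begin{equation}\tag{$SQG$}\label{e:SQG}
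\begin{cases}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^{2\alpha}\theta=0 &\text{in }[0,T]\times\R^2,\\
u=\PV K*\theta &\text{in }[0,T]\times\R^2,\\
\theta|_{t=0}=\theta_0 &\text{in }\R^2.
\end{cases}
\end{equation}
The inviscid model goes back to Constantin, Majda, and Tabak \cite{CMT}. For the global theory of \eqref{e:SQG} with decaying or periodic data, see \cite{Resnick,CW}. At the critical exponent $\alpha=\frac12$, Lazar \cite{Lazar} constructed global weak solutions for a class of non-decaying data.

In the constitutive law \eqref{e:SQG}$_2$ we use the notation
\[
K(x)=-\frac{x^\perp}{2\pi|x|^3},\qquad
K_{r,R}=\mathbf 1_{\{r<|x|<R\}}K,\qquad
\PV K*f(x)=\lim_{\substack{r\to0\\R\to\infty}}K_{r,R}*f(x).
\]
For bounded $f$ this limit need not exist. Ambrose, Aschoff, Cozzi, and Kelliher \cite{AACK} deal with this by giving $u$ an evolution equation of its own. Let $g(t)$ be the function with Fourier transform $e^{-\nu t|\xi|^{2\alpha}}$, and let $G(t)f=g(t)*f$.

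\begin{definition}[\cite{AACK}]\label{D:mild}
Let $(\theta_0,u_0)\in(L^\infty(\R^2))^3$. A \emph{mild solution} on $[0,T]$ with this data is a pair $(\theta,u)\in(L^\infty([0,T]\times\R^2))^3$ such that, for $0<t\le T$,
\begin{equation}\label{e:mild}
\begin{split}
\theta(t)&=G(t)\theta_0-\sum_{i=1}^2\int_0^t\partial_ig(t-s)*(\theta u_i)(s)\,ds,\\
u(t)&=G(t)u_0-\sum_{i=1}^2\int_0^t\bigl(\PV K*\partial_ig(t-s)\bigr)*(\theta u_i)(s)\,ds.
\end{split}
\end{equation}
\end{definition}

The second equation is the result of formally convolving the first with $K$.\footnote{This is how \eqref{e:mild} is used in \cite{AACK}. The component formula in Definition 2.13 there has its two indices interchanged.} Our first two theorems require no relation between $\theta_0$ and $u_0$.

\begin{theorem}\label{T:mild}
Let $(\theta_0,u_0)\in(L^\infty(\R^2))^3$ with $\dv u_0=0$. For every $T>0$ there is exactly one mild solution on $[0,T]$. For $0\le t\le T$ it satisfies, with $C=C(\alpha,\nu)$,
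\begin{equation}\label{e:bounds}
\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty},\qquad
\norm{u(t)}_{L^\infty}\le2\norm{u_0}_{L^\infty}
\exp\Bigl(C\norm{\theta_0}_{L^\infty}^{\frac{2\alpha}{2\alpha-1}}\,t\Bigr).
\end{equation}
\end{theorem}
\begin{proof}
This is proved in Section \ref{S:existence}.
\end{proof}

We write $C^k_b$ for the functions whose derivatives of order at most $k$ are bounded and continuous.

\begin{theorem}\label{T:classical}
In Theorem \ref{T:mild}, suppose also that $(\theta_0,u_0)\in(C^k_b(\R^2))^3$ for some $k\ge2$. Then $\partial_t\theta$, $\Lambda^{2\alpha}\theta$, and the spatial derivatives of $(\theta,u)$ of order at most $k$ are bounded and continuous on $[0,T]\times\R^2$, and \eqref{e:SQG}$_1$ holds at every point of this set.
\end{theorem}
\begin{proof}
This is proved in Section \ref{S:classical}.
\end{proof}

The third theorem supplies the constitutive law. It also covers the Serfati-type law of \cite{AACK}, which is stated in terms of the homogeneous Littlewood--Paley blocks $\dot\Delta_j$.

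\begin{theorem}\label{T:law}
Suppose that $(\theta_0,u_0)\in(L^\infty(\R^2))^3$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $u_0=\PV K*\theta_0$ almost everywhere;
\item[(b)] $\dot\Delta_ju_0=(\dot\Delta_jK)*\theta_0$ for all $j\in\Z$.
\end{enumerate}
Then $\dv u_0=0$. Moreover, a mild solution with this data satisfies the same law at every point of $(0,T]\times\R^2$.
\end{theorem}
\begin{proof}
This is proved in Section \ref{S:law}.
\end{proof}

Together these statements contain the two main results of \cite{AACK}, Theorems 1.4 and 1.5, along with their Serfati-type versions in Theorem 1.6. (The local results of \cite{AACK} also allow $\alpha>1$, which we do not consider.) The case $\alpha=1$ has since been used in \cite{AACK2} to construct non-decaying weak solutions of the inviscid equation.

The central issue is the bound on $\theta$ in \eqref{e:bounds}. In \cite{AACK} it is first proved for classical solutions, by an $L^p$ estimate on a spatial cutoff of $\theta$. That argument uses the C\'ordoba--C\'ordoba inequality \cite{CC} and a commutator estimate, and it rests on a regularity theory in space and time. Bounded data is then reached by H\"older smoothing, mollification, and a stability estimate. We instead prove the bound at once for bounded mild solutions.

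To see the idea, suppose that
\begin{equation}\label{e:pointwise}
|\nabla g(t,x)|\le Ct^{-\frac1{2\alpha}}g(t,x).
\end{equation}
Since $\dv u=0$, the function $F=\norm{\theta_0}_{L^\infty}\pm\theta$ solves the same linear integral equation as $\theta$, and $F(0)\ge0$. By \eqref{e:pointwise}, for a short time the Duhamel term is pointwise no larger in size than $G(t)F(0)$, so $F$ cannot become negative. Dominating a drift term by the unperturbed kernel in this way is an idea from the perturbation theory of Bogdan and Jakubowski \cite{BJ} and of Jakubowski and Szczypkowski \cite{JSz}. Jakubowski and Serafin \cite{JSe} applied it to SQG with $L^p$ data and $\alpha<1$. The bound \eqref{e:pointwise} holds for $\alpha<1$, but it is false for $\alpha=1$. We replace it by the weaker inequality \eqref{e:domination}, which holds in the whole range and takes a few lines to prove. This costs an error $O(h^2)$ over a time step of length $h$, and the total error vanishes as the steps are refined.

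The other ingredients are familiar. From \cite{AACK} we keep the linear Gr\"onwall estimate for $u$ and the use of dominated convergence to propagate the constitutive law. Combining a maximum principle with a Gr\"onwall estimate for the velocity is also the strategy of Giga, Matsui, and Sawada \cite{GMS} for non-decaying Navier--Stokes flows. To propagate (a), it is assumed in \cite{AACK} that the truncations $K_{r,R}*\theta_0$ are uniformly bounded. We show, by the argument behind Cotlar's inequality, that this is automatic. Beyond basic real and Fourier analysis, the only result we quote is the classical formula \eqref{e:Bernstein}.

Section \ref{S:kernels} contains the kernel estimates. In Section \ref{S:properties} we prove the maximum principle and Theorem \ref{T:law}. Section \ref{S:existence} treats global existence, and Section \ref{S:classical} treats classical solutions.

\section{Estimates on the kernels}\label{S:kernels}

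Throughout, we set
\[
\sigma=\frac1{2\alpha}\in\Bigl[\frac12,1\Bigr).
\]
Constants denoted by $C$ depend only on $\alpha$, $\nu$, and their subscripts.

\subsection{The fractional heat kernel}

For each $t>0$ there is a probability measure $\mu_t$ on $(0,\infty)$ such that
\begin{equation}\label{e:Bernstein}
e^{-\nu t\lambda^\alpha}=\int_0^\infty e^{-s\lambda}\,\mu_t(ds)\qquad\text{for all }\lambda\ge0.
\end{equation}
For $\alpha=1$ it is the point mass at $\nu t$. For $\alpha<1$ it is the one-sided stable law \cite[Section XIII.6]{Feller}.

\begin{lemma}\label{L:heat}
For $t>0$, $g(t)$ is an even probability density, and $\norm{\nabla^kg(t)}_{L^1}\le C_kt^{-k\sigma}$ for $k\ge1$. Moreover, for all $q\ge1$, all $\eps>0$, and all bounded $f\ge0$, we have pointwise
\begin{equation}\label{e:domination}
\eps t^{\sigma}\,|\nabla g(t)|*f\le G(t)f+C_q\,\eps^q\norm{f}_{L^\infty}.
\end{equation}
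\end{lemma}

\begin{proof}
Let $p_s(x)=(4\pi s)^{-1}e^{-|x|^2/(4s)}$. Taking $\lambda=|\xi|^2$ in \eqref{e:Bernstein} gives Bochner's subordination formula $g(t)=\int p_s\,\mu_t(ds)$, so $g(t)$ is an even probability density. For $q>0$, integrating \eqref{e:Bernstein} against $\lambda^{q/2-1}\,d\lambda$ gives
\begin{equation}\label{e:moments}
\int_0^\infty s^{-q/2}\,\mu_t(ds)=C_qt^{-q\sigma}.
\end{equation}
Since $\norm{\nabla^kp_s}_{L^1}=C_ks^{-k/2}$, the bound on $\nabla^kg(t)$ follows.

Next, $|\nabla p_s|=\frac{|x|}{2s}p_s$, and $z\le1+z^q$ for $z\ge0$. With $z=\eps t^\sigma\frac{|x|}{2s}$ this yields
\[
\eps t^\sigma|\nabla g(t,x)|\le g(t,x)+\eps^qt^{q\sigma}\int_0^\infty\Bigl(\frac{|x|}{2s}\Bigr)^qp_s(x)\,\mu_t(ds).
\]
The integrand has $L^1_x$ norm $C_qs^{-q/2}$. By \eqref{e:moments}, the last term therefore has $L^1_x$ norm $C_q\eps^q$. Convolving with $f$ gives \eqref{e:domination}.
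\end{proof}

\subsection{The truncated Riesz kernel}

We use the standard separation of $K$ into a near field, where it has cancellation, and a far field, where its gradient is integrable.

\begin{lemma}\label{L:K}
For $0<r<R<\infty$ and $1\le p\le\infty$ we have $\dv K_{r,R}=0$ and
\begin{equation}\label{e:nearfar}
\norm{K_{r,R}*f}_{L^p}\le R\norm{\nabla f}_{L^p},\qquad
\norm{\nabla(K_{r,R}*f)}_{L^p}\le Cr^{-1}\norm{f}_{L^p}.
\end{equation}
For $t>0$, the fields $K_{r,R}*\partial_ig(t)$ converge in $L^1$ and uniformly as $(r,R)\to(0,\infty)$, and
\begin{equation}\label{e:Kg}
\norm{K_{r,R}*\partial_ig(t)}_{L^1}\le Ct^{-\sigma}.
\end{equation}
In particular, $\PV K*\partial_ig(t)$ is divergence-free and obeys the same bound.
\end{lemma}

\begin{proof}
The field $K$ is divergence-free away from the origin and is tangent to the boundary of the annulus, so $\dv K_{r,R}=0$. Since $K$ is odd,
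\[
K_{r,R}*f(x)=\int K_{r,R}(y)\bigl(f(x-y)-f(x)\bigr)\,dy,
\]
and $\int_{|y|<R}|y||K(y)|\,dy=R$. This gives the first bound in \eqref{e:nearfar}. The distribution $\nabla K_{r,R}$ consists of a function of size $O(|x|^{-3})$ on the annulus and of jumps across its two boundary circles, of masses $1/r$ and $1/R$. It is thus a measure of total variation at most $C/r$, which gives the second bound.

By \eqref{e:nearfar},
\[
\norm{K_{r,R}*\partial_ig(t)}_{L^p}\le C\min\bigl\{R\norm{\nabla^2g(t)}_{L^p},\ r^{-1}\norm{g(t)}_{L^p}\bigr\}.
\]
The norms on the right are finite for $p=1$ by Lemma \ref{L:heat}, and for $p=\infty$ because $\widehat g(t)$ decays rapidly. So the contributions of annuli near $0$ and near $\infty$ tend to zero in both norms, and convergence follows from the Cauchy criterion. For $p=1$ the bound reads $C\min\{Rt^{-2\sigma},r^{-1}\}$. Applying it separately to the parts of the annulus inside and outside the circle $|x|=t^\sigma$ gives \eqref{e:Kg}.
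\end{proof}

The next lemma is needed only for Theorem \ref{T:law}(a). Its proof adapts the usual proof of Cotlar's inequality (see \cite[Chapter 5]{Duo}).

\begin{lemma}\label{L:Cotlar}
If $\theta_0$ and $u_0$ are bounded and $u_0=\PV K*\theta_0$ almost everywhere, then
\[
\sup_{0<r<R<\infty}\norm{K_{r,R}*\theta_0}_{L^\infty}\le2\norm{u_0}_{L^\infty}+C\norm{\theta_0}_{L^\infty}.
\]
\end{lemma}

\begin{proof}
Applying \eqref{e:nearfar} with $p=\infty$ to a plane wave gives $|\widehat{K_{r,R}}(\xi)|\le C\min\{R|\xi|,(r|\xi|)^{-1}\}$. Splitting the annulus at radius $1/|\xi|$, we find that $|\widehat{K_{r,R}}|\le C$. Thus convolution with $K_{r,R}$ is bounded on $L^2$, uniformly in $r$ and $R$.

Let $M=\norm{\theta_0}_{L^\infty}$, and let $E$ be the set of full measure on which $u_0=\PV K*\theta_0$ and $|u_0|\le\norm{u_0}_{L^\infty}$. Since $r$ and $R$ tend to their limits independently, for each $\rho>0$ the limits
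\[
a_\rho=\lim_{r\to0}K_{r,\rho}*\theta_0,\qquad b_\rho=\lim_{R\to\infty}K_{\rho,R}*\theta_0
\]
exist on $E$, and $a_\rho+b_\rho=u_0$ there. Fix $x\in E$. On the disk $B_\rho(x)$, the function $K_{r,\rho}*\theta_0$ depends only on the restriction of $\theta_0$ to $B_{2\rho}(x)$. The $L^2$ bound and Fatou's lemma therefore give $\int_{B_\rho(x)}|a_\rho|^2\le C\rho^2M^2$. Hence $|a_\rho(y)|\le CM$ for some $y\in E\cap B_\rho(x)$. The second bound in \eqref{e:nearfar} gives $|b_\rho(x)-b_\rho(y)|\le CM$, so
\[
|b_\rho(x)|\le|u_0(y)|+|a_\rho(y)|+CM\le\norm{u_0}_{L^\infty}+CM.
\]
Since $K_{r,R}*\theta_0=b_r-b_R$ on $E$, the lemma follows.
\end{proof}

\section{A priori properties of mild solutions}\label{S:properties}

Write $w=(\theta,u)$, and let $H(t)$ be the $3\times2$ matrix whose $i$th column is $(\partial_ig(t),\PV K*\partial_ig(t))$. By Lemmas \ref{L:heat} and \ref{L:K}, the system \eqref{e:mild} takes the form
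\begin{equation}\label{e:system}
w(t)=G(t)w_0-\int_0^tH(t-s)*(\theta u)(s)\,ds,\qquad \norm{H(t)}_{L^1}\le Ct^{-\sigma}.
\end{equation}
The right side of the equation is defined at every point of $(0,T]\times\R^2$, is bounded there, and is unaffected by changes to $w$ on a null set. We always use it as the representative of $w$, and we set $w(0)=w_0$.

Two facts follow at once. First, Lemma \ref{L:K} shows that if $\dv u_0=0$, then $\dv u(t)=0$ for all $t$. Second, mild solutions can be restarted and concatenated, because $g(h)*g(t)=g(t+h)$ and $g(h)*H(t)=H(t+h)$. That is, for $0<t_0<T$, a function $w$ is a mild solution on $[0,T]$ if and only if it is one on $[0,t_0]$ and $w(t_0+\cdot)$ is one on $[0,T-t_0]$ with data $w(t_0)$.

\subsection{The maximum principle}

\begin{prop}\label{P:max}
If $(\theta,u)$ is a mild solution on $[0,T]$ and $\dv u_0=0$, then $\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}$ for all $t\in[0,T]$.
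\end{prop}

\begin{proof}
Choose $N>0$ with $\norm{w(t)}_{L^\infty}\le N$ for $0\le t\le T$. Let $M=\norm{\theta_0}_{L^\infty}$, fix a sign, and set
\[
F=M\pm\theta,\qquad \Phi(t)=G(t)(M\pm\theta_0)\ge0.
\]
We have $G(t)M=M$, and $\sum_i\partial_ig(t-s)*u_i(s)=0$ because $u(s)$ is divergence-free. So the first equation in \eqref{e:mild} remains true with $F$ in place of $\theta$, and hence
\begin{equation}\label{e:F}
|F(t)-\Phi(t)|\le N\int_0^t|\nabla g(t-s)|*|F(s)|\,ds.
\end{equation}

Fix $h\in(0,T]$ and consider the finite number
\[
d=\sup_{(0,h]\times\R^2}\bigl(|F-\Phi|-\Phi\bigr).
\]
On $(0,h]\times\R^2$ we have $F\ge-d$ and $|F|\le2\Phi+d$. The second inequality and the semigroup property give
\[
0\le G(t-s)|F(s)|\le2\Phi(t)+d\qquad\text{for }0<s<t\le h.
\]
Now insert \eqref{e:domination} into \eqref{e:F}, with
\[
\eps=2N\int_0^hs^{-\sigma}\,ds=\frac{2Nh^{1-\sigma}}{1-\sigma},\qquad q=\frac2{1-\sigma}.
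\]
Since $\norm{F(s)}_{L^\infty}\le2N$, we obtain for $0<t\le h$
\begin{align*}
|F(t)-\Phi(t)|
&\le\bigl(2\Phi(t)+d+2NC_q\eps^q\bigr)\,\frac N\eps\int_0^t(t-s)^{-\sigma}\,ds\\
&\le\Phi(t)+\frac d2+NC_q\eps^q.
\end{align*}
Subtracting $\Phi(t)$ and taking the supremum gives $d\le2NC_q\eps^q=Lh^2$, where $L$ depends only on $\alpha$, $\nu$, and $N$. Thus $M\pm\theta(h)\ge-Lh^2$ for both signs, that is,
\[
\norm{\theta(h)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}+Lh^2.
\]

The same estimate, with the same $L$, applies to the solution restarted at any time. Taking $n$ steps of length $h=t/n$ gives $\norm{\theta(t)}_{L^\infty}\le\norm{\theta_0}_{L^\infty}+Lt^2/n$, and we let $n\to\infty$.
\end{proof}

\subsection{Propagation of the constitutive law}\label{S:law}

\begin{proof}[\textbf{Proof of Theorem \ref{T:law}}]
\textbf{(a)} The divergence-free fields $K_{r,R}*\theta_0$ converge to $u_0$ almost everywhere, and they are uniformly bounded by Lemma \ref{L:Cotlar}. Hence $\dv u_0=0$. Convolving the first equation in \eqref{e:mild} with $K_{r,R}\in L^1$ gives
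\[
K_{r,R}*\theta(t)=G(t)(K_{r,R}*\theta_0)-\sum_{i=1}^2\int_0^t\bigl(K_{r,R}*\partial_ig(t-s)\bigr)*(\theta u_i)(s)\,ds.
\]
Fix $t>0$ and $x\in\R^2$, and let $(r,R)\to(0,\infty)$. Dominated convergence applies to the first term by Lemma \ref{L:Cotlar}, and to the time integral by Lemma \ref{L:K}. By the second equation in \eqref{e:mild}, the limit is $u(t,x)$.

\textbf{(b)} Recall that the symbols of the $\dot\Delta_j$ are smooth, are supported in annuli $|\xi|\sim2^j$, and sum to $1$ for $\xi\ne0$. The Fourier transform of $\PV K$ is a constant multiple of $\xi^\perp/|\xi|$, so $\dot\Delta_jK$ is a divergence-free Schwartz field. Thus $\dot\Delta_j\dv u_0=0$ for all $j$, and the Fourier transform of $\dv u_0$ is supported at the origin. If $\chi$ is a Schwartz function with $\widehat\chi=1$ near the origin, then
\[
\dv u_0=\bigl(\rho^{-2}\chi(\cdot/\rho)\bigr)*\dv u_0\qquad\text{for all }\rho>0.
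\]
Moving the derivative onto $\chi$ shows that the right side is $O(1/\rho)$, so $\dv u_0=0$. Finally, $\dot\Delta_j(\PV K*\partial_ig)=(\dot\Delta_jK)*\partial_ig$, as one sees by taking Fourier transforms. The integral terms in \eqref{e:mild} therefore cancel in
\[
\dot\Delta_ju(t)-(\dot\Delta_jK)*\theta(t)=G(t)\bigl(\dot\Delta_ju_0-(\dot\Delta_jK)*\theta_0\bigr)=0.\qedhere
\]
\end{proof}

\section{Existence of a global mild solution}\label{S:existence}

We need a standard form of Gr\"onwall's inequality.

\begin{lemma}\label{L:Gronwall}
Let $A,B\ge0$, and let $y\ge0$ be bounded and measurable on $[0,T]$. If
\[
y(t)\le A+B\int_0^t(t-s)^{-\sigma}y(s)\,ds\qquad\text{for }0\le t\le T,
\]
then $y(t)\le2A\exp\bigl(CB^{1/(1-\sigma)}t\bigr)$ for $0\le t\le T$.
\end{lemma}

\begin{proof}
We may assume $B>0$. For $\lambda>0$, the number $Y=\sup_te^{-\lambda t}y(t)$ satisfies $Y\le A+B\,\Gamma(1-\sigma)\lambda^{\sigma-1}Y$. Choose $\lambda$ so that the coefficient of $Y$ on the right is $\frac12$.
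\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:mild}}]
\textbf{Uniqueness.} Two mild solutions $w$ and $\widetilde w$ with the same data are bounded. By \eqref{e:system}, Lemma \ref{L:Gronwall} then applies to $y(t)=\norm{w(t)-\widetilde w(t)}_{L^\infty}$ with $A=0$.

\textbf{Local existence.} Let $\norm{w_0}_{L^\infty}\le N$, where $N>0$. On the closed ball of radius $2N$ in $(L^\infty((0,\tau)\times\R^2))^3$, the right side of the equation in \eqref{e:system} has norm at most $N+C\tau^{1-\sigma}N^2$ and Lipschitz constant at most $C\tau^{1-\sigma}N$. Define $\tau=\tau(N)$ by $C\tau^{1-\sigma}N=\frac12$. The contraction mapping theorem then gives a mild solution on $[0,\tau(N)]$.

\textbf{Extension.} Consider a mild solution on $[0,T']$ with $T'\le T$. Proposition \ref{P:max} gives the first bound in \eqref{e:bounds}. Therefore
\[
\norm{u(t)}_{L^\infty}\le\norm{u_0}_{L^\infty}+C\norm{\theta_0}_{L^\infty}\int_0^t(t-s)^{-\sigma}\norm{u(s)}_{L^\infty}\,ds,
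\]
and Lemma \ref{L:Gronwall} gives the second bound. In particular, $\norm{w(T')}_{L^\infty}\le N$ for an $N$ that depends on $T$ and the data but not on $T'$. So the solution extends to $[0,T'+\tau(N)]$, and finitely many such steps reach time $T$.
\end{proof}

\section{Spatial regularity and classical solutions}\label{S:classical}

On $C^2_b(\R^2)$, the operator $\Lambda^{2\alpha}$ is $-\Delta$ if $\alpha=1$. If $\alpha<1$ it is
\[
\Lambda^{2\alpha}f(x)=c_\alpha\int_{\R^2}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{2+2\alpha}}\,dy,
\]
where $c_\alpha>0$ is chosen so that the symbol is $|\xi|^{2\alpha}$. The numerator has $L^p_x$ norm at most $C\min\{1,|y|^2\}\norm{f}_{W^{2,p}}$. Hence, for $f\in C^2_b$ and $\varphi\in C_c^\infty$, the function $\Lambda^{2\alpha}f$ is bounded and $\Lambda^{2\alpha}\varphi$ is integrable. Writing $\pair f\varphi=\int f\varphi\,dx$, we also have $\pair{f}{\Lambda^{2\alpha}\varphi}=\pair{\Lambda^{2\alpha}f}{\varphi}$ by Fubini's theorem. The same facts are clear for $\alpha=1$.

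\begin{proof}[\textbf{Proof of Theorem \ref{T:classical}}]
\textbf{Step 1 (Bounded derivatives).} We show by induction that
\[
S_m=\sup_{0\le t\le T}\norm{w(t)}_{W^{m,\infty}}<\infty\qquad\text{for }0\le m\le k.
\]
This holds for $m=0$. Assume it for some $m<k$, fix $z\in\R^2$, and let $y(t)=\norm{w(t,\cdot+z)-w(t)}_{W^{m,\infty}}\le2S_m$. Convolution commutes with translations and derivatives, so \eqref{e:system} and the product rule give
\[
y(t)\le C_m|z|\,\norm{w_0}_{W^{m+1,\infty}}+C_mS_m\int_0^t(t-s)^{-\sigma}y(s)\,ds.
\]
By Lemma \ref{L:Gronwall}, $y(t)\le L|z|$ with $L$ independent of $t\in[0,T]$ and $z$. Hence $S_{m+1}<\infty$.

\textbf{Step 2 (Continuity).} For $|\beta|\le k$ we now have
\[
D^\beta w(t)=G(t)D^\beta w_0-\int_0^tH(t-s)*D^\beta(\theta u)(s)\,ds.
\]
By scaling, the first term equals $\int g(1,y)D^\beta w_0(x-t^\sigma y)\,dy$, which is continuous on $[0,T]\times\R^2$. Extend $H$ and $D^\beta(\theta u)$ by zero outside $0<t<T$. The second term is then the convolution on $\R^3$ of an $L^1$ function with an $L^\infty$ function, so it is continuous too. Thus $D^\beta w$ is bounded and continuous on $[0,T]\times\R^2$. The same follows for $f=u\cdot\nabla\theta=\dv(\theta u)$ and, by dominated convergence, for $\Lambda^{2\alpha}\theta$.

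\textbf{Step 3 (The equation).} Since $g$ is even, the first equation in \eqref{e:mild} gives
\begin{equation}\label{e:paired}
\pair{\theta(t)}{\psi}=\pair{\theta_0}{G(t)\psi}-\int_0^t\pair{f(s)}{G(t-s)\psi}\,ds\qquad\text{for all }\psi\in L^1.
\end{equation}
Let $\varphi\in C_c^\infty$. Taking Fourier transforms shows that $G(t)\varphi=\varphi-\nu\int_0^tG(s)\Lambda^{2\alpha}\varphi\,ds$, so $t\mapsto G(t)\varphi$ is a $C^1$ map from $[0,T]$ to $L^1$. Differentiate \eqref{e:paired} with $\psi=\varphi$, and then use \eqref{e:paired} with $\psi=\Lambda^{2\alpha}\varphi$. This gives
\[
\frac d{dt}\pair{\theta(t)}{\varphi}=-\pair{f(t)}{\varphi}-\nu\pair{\theta(t)}{\Lambda^{2\alpha}\varphi}
=-\pair{f(t)+\nu\Lambda^{2\alpha}\theta(t)}{\varphi}.
\]
Since $\varphi$ is arbitrary and the functions involved are continuous, we conclude that
\[
\theta(t,x)=\theta_0(x)-\int_0^t\bigl(u\cdot\nabla\theta+\nu\Lambda^{2\alpha}\theta\bigr)(s,x)\,ds
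\]
for every $(t,x)\in[0,T]\times\R^2$. The integrand is bounded and continuous. Hence so is $\partial_t\theta$, and \eqref{e:SQG}$_1$ holds everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AACK}
D.~M. Ambrose, R.~Aschoff, E.~Cozzi, and J.~P. Kelliher.
Non-decaying solutions to the 2D dissipative quasi-geostrophic equations.
Preprint, arXiv:2508.10254, 2025.

\bibitem{AACK2}
D.~M. Ambrose, R.~Aschoff, E.~Cozzi, and J.~P. Kelliher.
Non-decaying weak solutions to the 2D quasi-geostrophic equations.
Preprint, arXiv:2609.06836, 2026.

\bibitem{BJ}
K.~Bogdan and T.~Jakubowski.
Estimates of heat kernel of fractional Laplacian perturbed by gradient operators.
\emph{Comm. Math. Phys.}, 271:179--198, 2007.

\bibitem{CMT}
P.~Constantin, A.~J. Majda, and E.~Tabak.
Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar.
\emph{Nonlinearity}, 7:1495--1533, 1994.

\bibitem{CW}
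P.~Constantin and J.~Wu.
Behavior of solutions of 2D quasi-geostrophic equations.
\emph{SIAM J. Math. Anal.}, 30:937--948, 1999.

\bibitem{CC}
A.~C\'ordoba and D.~C\'ordoba.
A maximum principle applied to quasi-geostrophic equations.
\emph{Comm. Math. Phys.}, 249:511--528, 2004.

\bibitem{Duo}
J.~Duoandikoetxea.
\emph{Fourier Analysis}.
Graduate Studies in Mathematics 29, American Mathematical Society, 2001.

\bibitem{Feller}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications, Vol.~II}.
Second edition, Wiley, 1971.

\bibitem{GMS}
Y.~Giga, S.~Matsui, and O.~Sawada.
Global existence of two-dimensional Navier--Stokes flow with nondecaying initial velocity.
\emph{J. Math. Fluid Mech.}, 3:302--315, 2001.

\bibitem{JSe}
T.~Jakubowski and G.~Serafin.
Uniform pointwise asymptotics of solutions to quasi-geostrophic equation.
arXiv:1812.10856, 2018.

\bibitem{JSz}
T.~Jakubowski and K.~Szczypkowski.
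Time-dependent gradient perturbations of fractional Laplacian.
\emph{J. Evol. Equ.}, 10:319--339, 2010.

\bibitem{Lazar}
O.~Lazar.
Global existence for the critical dissipative surface quasi-geostrophic equation.
\emph{Comm. Math. Phys.}, 322:73--93, 2013.

\bibitem{Resnick}
S.~G. Resnick.
\emph{Dynamical problems in non-linear advective partial differential equations}.
PhD thesis, University of Chicago, 1995.

\end{thebibliography}

\end{document}
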